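# Mean(s) to an end: A short proof of the limit theorem for the better than average rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Items with independent scores from a distribution $F$ arrive one at a time, and an item joins a group when its score exceeds the group's average. Let $\overline Y_k$ be the average when the group has $k$ members, let $f(a)=E(X-a\mid X>a)$, and let $G$ be a primitive of $1/f$. Krieger, Pollak and Samuel-Cahn proved that $\overline Y_k-G^{-1}(\log k)$ converges almost surely if $F$ is a Von Mises distribution, $f$ is eventually nonincreasing and a second moment condition holds. We give a short proof whose only limit theorem is the convergence of $L_2$-bounded martingales. It needs only the monotonicity of $f$, and it shows that the limit is zero when $f$ tends to zero. The same argument gives, for every Von Mises distribution with unbounded right tail, the exact order of the fluctuations of $\overline Y_k$ and of the time needed to select $k$ items.

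## 1. Introduction and summary

Candidates are interviewed in turn, and each must be hired or dismissed on the spot. In the Secretary Problem there is a single position to fill. An employer who is building a whole team needs a different policy, and a natural one is to hire exactly those candidates who raise the team's average score. This is the "better than average" rule.

The rule was introduced by Preater [10]. He showed that for exponential scores the average $\overline Y_k$ of the first $k$ members, less $\log k$, converges almost surely (a.s.). Krieger, Pollak and Samuel-Cahn [8] treated the Exponential, Pareto and Beta distributions, and Broder et al. [2] the Uniform. For later work on this and related rules, see Janson [5] and Krapivsky [7].

For more general distributions the basic quantity is the expected overshoot $f(a)=E(X-a\mid X>a)$, together with a primitive $G$ of $1/f$. The main theorem of Krieger, Pollak and Samuel-Cahn [9] (Theorem 3.2 there) concerns a Von Mises distribution with unbounded right tail that satisfies

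(A) $E[(X-a)^2\mid X>a]<a^\gamma$ for some $\gamma>0$ and all large $a$, and

(B) $f'(a)\le 0$ for all large $a$.

It asserts that $\overline Y_k-G^{-1}(\log k)$ converges a.s. to a finite random variable.

The proof in [9], the only one we know of, applies the almost supermartingale theorem of Robbins and Siegmund [12] to the square of this difference. It expands the square into five terms. One term needs a preliminary growth estimate for $\overline Y_k$, and another needs three cases. A further argument then shows that the sign of the difference settles down.

Here we apply $G$ to the average, instead of applying $G^{-1}$ to $\log k$. The $k$th increment of $G(\overline Y_k)$ is eventually $U_k/k$ up to an error of at most $(U_k/k)^2$, where $U_k$ has conditional mean 1 and second moment at most 2. Summing shows that $G(\overline Y_k)-\log k$ converges, and the mean value theorem finishes the proof. Neither (A) nor the Von Mises property is used.

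The ingredients have precedents. For standard exponential scores $G$ is the identity and the $U_k$ are independent, which is Preater's setting. Weighted sums of independent variables play the same part for rank-based rules in [5]. Transforming a growth process by a primitive of its reciprocal drift is a standard device; see Keller, Kersting and Rösler [6]. The facts about $f$ that we need are classical in reliability theory [1, 4], and we include their proofs. The contribution here is to notice that (B) alone supplies both bounds that the transformation requires.

Section 2 sets up the notation. Section 3 contains the main theorem and its extension to all Von Mises distributions. Section 4 deals with the time it takes to form the group, and Section 5 has some remarks. Most proofs are in the Appendix. The complete proof of the main theorem consists of Lemma 2.1 and Section A.1.

## 2. Mathematical preliminaries

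Let $X,X_1,X_2,\ldots$ be i.i.d. with distribution function $F$, and write $\overline F=1-F$. Throughout, $EX^+<\infty$ and, as in [9], $\overline F(x)>0$ for all $x$. We study two quantities:

- $T_k$, the index of the observation that becomes the $k$th member;
- $\overline Y_k=(Y_1+\cdots+Y_k)/k$, where $Y_j=X_{T_j}$.

The rule is $T_1=1$ and $T_{k+1}=\min\{i>T_k: X_i>\overline Y_k\}$.

Let $\mathcal F_k=\sigma(Y_1,\ldots,Y_k)$, and let $Z(a)$ have the law of $X-a$ given $X>a$, so that $f(a)=EZ(a)$. With $Z_k=Y_k-\overline Y_{k-1}>0$,
$$\overline Y_k=\overline Y_{k-1}+Z_k/k,\qquad k\ge2. \tag{2.1}$$
Given $\mathcal F_{k-1}$, the variable $Z_k$ has the law of $Z(a)$ at $a=\overline Y_{k-1}$.

Let $G(x)=C+\int_0^x du/f(u)$, where the constant $C$ is arbitrary. This function is continuous and strictly increasing. Since $f(x)\overline F(x)=\int_x^\infty\overline F(u)\,du$ has logarithmic derivative $-1/f$ almost everywhere, there is a constant $\kappa>0$ such that
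$$e^{-G(x)}=\kappa f(x)\overline F(x)=\kappa E(X-x)^+. \tag{2.2}$$
In particular $G(x)\to\infty$. Hence
$$c_k=G^{-1}(\log k)$$
is defined for large $k$ and tends to infinity.

### 2.1. A lemma on almost sure convergence

**Lemma 2.1.** *Let $U_2,U_3,\ldots$ be adapted to a filtration $(\mathcal H_k)$, with $E(U_k\mid\mathcal H_{k-1})=1$ and $\sup_k EU_k^2<\infty$. Then, a.s.,*
$$\sum_{j=2}^k\frac{U_j}{j}-\log k\ \text{ has a finite limit}\qquad\text{and}\qquad\sum_{j=2}^\infty\Big(\frac{U_j}{j}\Big)^2<\infty .$$

*Proof.* The martingale $\sum_{j=2}^k(U_j-1)/j$ is bounded in $L_2$, so it converges a.s., and $\sum_{j=2}^k1/j-\log k$ converges. The second series has finite expectation. ∎

### 2.2. Two classes of distributions

These classes are needed only in Sections 3.2 and 4.

**Definition 2.1** (see [11], Section 1.1). $F$ is a *Von Mises (VM)* distribution if, for some $x_0$ and $r>0$,
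$$\overline F(x)=r\exp\Big\{-\int_{x_0}^x\frac{du}{f_A(u)}\Big\},\qquad x>x_0,$$
where $f_A$ is positive and absolutely continuous, and $f_A'(u)\to0$ as $u\to\infty$.

**Definition 2.2.** For $\alpha>0$, the class $\mathcal G_\alpha$ consists of the VM distributions with $1/f_A(x)\sim\alpha x^{\alpha-1}$.

This contains the class of the same name in [9], normalized as there. In that class $\overline F(x)=e^{-x^\alpha-h(x)}$ with $h'(x)=o(x^{\alpha-1})$.

## 3. Average of the selected group

### 3.1. Almost sure convergence, when $f$ is nonincreasing

The first lemma shows that only the right tail of $F$ matters.

**Lemma 3.1.** *$\overline Y_k\to\infty$ a.s.*

The second provides the two bounds on which the argument rests.

**Lemma 3.2.** *If $f$ is nonincreasing on $[a_0,\infty)$, then, with $K=2$,*
$$|f(a+z)-f(a)|\le z\quad\text{and}\quad EZ^2(a)\le Kf(a)^2\qquad\text{for all }a\ge a_0,\ z\ge0. \tag{3.1}$$

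We can now state the main result.

**Theorem 3.1.** *Suppose that $f$ is nonincreasing on some interval $[a_0,\infty)$, and let $f(\infty)\in[0,\infty)$ be its limit. Then there is a finite random variable $W$ such that*
$$G(\overline Y_k)-\log k\to W\quad\text{a.s.} \tag{3.2}$$
*and*
$$\overline Y_k-G^{-1}(\log k)\to f(\infty)\,W\quad\text{a.s.} \tag{3.3}$$

The proof applies Lemma 2.1 to the standardized overshoots $Z_k/f(\overline Y_{k-1})$.

**Remark 3.1.** Under (B), $f$ is finite, so $EX^+<\infty$, and $f$ is eventually nonincreasing. Thus Theorem 3.1 contains Theorem 3.2 of [9].

### 3.2. Almost sure convergence, when $F$ is Von Mises

If $f(\infty)=0$, the limit in (3.3) vanishes, and (3.2) is the more informative statement. Its proof uses monotonicity only through (3.1), and these bounds hold for every VM distribution.

**Lemma 3.3.** *If $F$ is VM, then $EX^+<\infty$ automatically, $f(x)\sim f_A(x)$ and $f'(x)\to0$. Moreover, (3.1) holds with $K=4$ and some $a_0$.*

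**Theorem 3.2.** *Let $F$ be VM.*

(i) *There is a finite random variable $W$, not a.s. bounded above by any constant, such that (3.2) holds and*
$$\frac{\overline Y_k-c_k}{f(c_k)}\to W\quad\text{a.s.}$$

(ii) *$\overline Y_k-c_k$ converges a.s. to a finite random variable if and only if $f$ has a finite limit at infinity.*

**Corollary 3.1.** *If $F\in\mathcal G_\alpha$, $\alpha>0$, then a.s.*
$$\alpha(\log k)^{1-1/\alpha}(\overline Y_k-c_k)\to W\qquad\text{and}\qquad\overline Y_k/(\log k)^{1/\alpha}\to1 .$$

*Proof.* By Lemma 3.3, $f(x)\sim x^{1-\alpha}/\alpha$, so $G(x)\sim x^\alpha$. Hence $c_k\sim(\log k)^{1/\alpha}$ and $f(c_k)\sim(\log k)^{1/\alpha-1}/\alpha$. Now apply Theorem 3.2(i). ∎

**Remark 3.2.** The second limit is Theorem 3.1 of [9], without the additional conditions imposed there on $h'$ and $h''$. The authors of [9] expected the condition on $h'$ to be unnecessary. For $\alpha<1$, Theorem 3.2(ii) shows that $\overline Y_k-c_k$ does not converge a.s. to a finite limit. This covers the example stated without proof in Remark 3.2 of [9].

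## 4. Time until the group has $k$ members

Corollary 5.1 of [9] shows that, for the stretched exponential distributions considered there, $T_k$ eventually lies between $k^{2-\delta}$ and $k^{2+\delta}$ for every $\delta>0$. Because (3.2) can be exponentiated, it yields the exact order.

**Theorem 4.1.** *If $F$ is VM, then, with $\kappa$ as in (2.2) and $W$ as in (3.2),*
$$\frac{T_k}{k^2f(c_k)}\to\frac{\kappa}{2}\,e^{W}\quad\text{a.s.}$$
*In particular, for $F\in\mathcal G_\alpha$, the ratio $T_k/[k^2(\log k)^{1/\alpha-1}]$ has a finite positive limit a.s.*

As in [9] and [5], the proof conditions on the selected scores and applies a strong law to the waiting times.

**Example 4.1.** The standard Normal distribution is VM with $f(x)\sim1/x$, so $c_k\sim\sqrt{2\log k}$. Hence, a.s.,
$$\sqrt{2\log k}\,(\overline Y_k-c_k)\to W\qquad\text{and}\qquad \frac{T_k\sqrt{2\log k}}{k^2}\to\frac\kappa2\, e^W .$$

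## 5. Concluding remarks

Section 6 of [9] compares $\overline Y_k$ with the maximum of $k$ observations. The maximum converges in distribution after it is centered and then divided by the value of $f$ at the centering point. Theorem 3.2 shows that the same recipe works for $\overline Y_k$, with centering $c_k$ and with almost sure convergence. By Theorem 4.1, the same limit $W$ also governs the waiting time.

We have considered only almost sure behavior under the better than average rule. The separate results of [9] on moments, and on rules with threshold $\beta\overline Y_k$ for $\beta>1$, are not reproved here.

## Appendix

### A.1. Proofs for Section 3.1

**Proof of Lemma 3.1.** The sequence $\overline Y_k$ increases, so it suffices to show that $\{\sup_k\overline Y_k\le m\}$ is a null event for each integer $m$. On this event every $X_n>m+1$ with $n\ge2$ is selected. The group then has at most $n$ members, so by (2.1) its average rises by at least $1/n$. Hence, on this event,
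$$\sum_{n\ge2}\frac{\mathbf 1\{X_n>m+1\}}{n}\le m-Y_1 .$$
But the series diverges a.s., by Lemma 2.1 applied to the i.i.d. variables $\mathbf 1\{X_n>m+1\}/\overline F(m+1)$. ∎

**Proof of Lemma 3.2.** The function $a+f(a)=E(X\mid X>a)$ is nondecreasing, because raising $a$ discards only the lowest values. So $-z\le f(a+z)-f(a)\le0$. Next, with $Z=Z(a)$,
$$\tfrac12EZ^2=\int_0^\infty E(Z-z)^+\,dz=\int_0^\infty f(a+z)P(Z>z)\,dz\le f(a)\,EZ=f(a)^2 .\qquad∎$$

**Proof of Theorem 3.1.** For $a\ge a_0$ and $u\ge0$,
$$G\big(a+uf(a)\big)-G(a)=\int_0^u\frac{f(a)}{f(a+sf(a))}\,ds. \tag{A.1}$$
For $s\le1/2$, (3.1) places the integrand between $1/(1+s)$ and $1/(1-s)$, hence within $2s$ of 1. So for $u\le1/2$ the integral is within $u^2$ of $u$.

Let $U_k=Z_k/f(\overline Y_{k-1})$ if $\overline Y_{k-1}\ge a_0$, and $U_k=1$ otherwise. Then $E(U_k\mid\mathcal F_{k-1})=1$, and $EU_k^2\le K$ by (3.1). Thus Lemma 2.1 applies. By that lemma and Lemma 3.1, a.s. for all large $k$ we have $U_k/k\le1/2$ and $\overline Y_{k-1}\ge a_0$. For such $k$, take $a=\overline Y_{k-1}$ and $u=U_k/k$. Then $a+uf(a)=\overline Y_k$ by (2.1), so
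$$\Big|G(\overline Y_k)-G(\overline Y_{k-1})-\frac{U_k}{k}\Big|\le\Big(\frac{U_k}{k}\Big)^2 .$$
The right side is summable, so $G(\overline Y_k)-\sum_{j=2}^kU_j/j$ converges. Adding the convergent sequence $\sum_{j=2}^kU_j/j-\log k$ gives (3.2).

Finally, $f$ is continuous on $[a_0,\infty)$ by (3.1), and $G'=1/f$ there. For large $k$ the mean value theorem gives a point $\xi_k$ between $\overline Y_k$ and $c_k$ with
$$\overline Y_k-c_k=f(\xi_k)\,\big[G(\overline Y_k)-\log k\big]. \tag{A.2}$$
Since $\xi_k\to\infty$, (3.3) follows. ∎

### A.2. Proofs for Section 3.2

**Proof of Lemma 3.3.** For $x_0<a<b$, Definition 2.1 gives
$$f_A(a)\overline F(a)-f_A(b)\overline F(b)=\int_a^b\big(1-f_A'(x)\big)\overline F(x)\,dx .$$
The left side is at most $f_A(a)\overline F(a)$, and $f_A'\to0$. So $\overline F$ is integrable at $+\infty$, that is, $EX^+<\infty$. Consequently $b\overline F(b)\to0$, while $f_A(b)=o(b)$. Letting $b\to\infty$ and dividing by $\overline F(a)$ yields $f_A(a)=(1+o(1))f(a)$ as $a\to\infty$. Differentiating $f(x)=\int_x^\infty\overline F(u)\,du/\overline F(x)$ then gives $f'=f/f_A-1\to0$.

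Choose $a_0>x_0$ with $|f'|\le1/2$ on $[a_0,\infty)$. This gives the first bound in (3.1). For $a\ge a_0$ and $t>0$, put $Z=Z(a)$ and $V=\min(Z,t)$. As in Lemma 3.2,
$$\tfrac12EV^2\le\int_0^tE(Z-z)^+\,dz\le\int_0^t\Big(f(a)+\frac z2\Big)P(Z>z)\,dz\le f(a)^2+\tfrac14EV^2 .$$
Hence $EV^2\le4f(a)^2$. Now let $t\to\infty$. ∎

**Proof of Theorem 3.2.** *Proof of* (i). The derivation of (3.2) and (A.2) used monotonicity only through (3.1), so both hold by Lemma 3.3. Also,
$$\frac{d}{dt}\log f\big(G^{-1}(t)\big)=f'\big(G^{-1}(t)\big)\to0\qquad\text{as }t\to\infty. \tag{A.3}$$
It follows that
$$f(x_k)/f(c_k)\to1\quad\text{whenever }G(x_k)-\log k\text{ is bounded.} \tag{A.4}$$
Taking $x_k=\xi_k$ and using (A.2) gives $(\overline Y_k-c_k)/f(c_k)\to W$.

For every $s\ge0$ the integrand in (A.1) is at least $1/(1+s)\ge1-s$. So the integral is at least $u-u^2$ for every $u\ge0$. Since $\sum_{j=2}^k1/j-\log k\ge-1$, summation gives
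$$W\ge G(Y_1)-1+\sum_{j\ge2}\frac{U_j-1}{j}-\sum_{j\ge2}\frac{U_j^2}{j^2}\qquad\text{on }\{Y_1\ge a_0\}.$$
Given $Y_1$, the first series has mean 0 and the second has mean at most 4. If $W\le w$ a.s. for a constant $w$, it would follow that $G(Y_1)\le w+5$ a.s. on $\{Y_1\ge a_0\}$. This is impossible, because $\overline F>0$ everywhere and $G(x)\to\infty$.

*Proof of* (ii). Sufficiency is immediate from (i). Conversely, suppose $\overline Y_k-c_k$ has a finite limit a.s. Since $P(W\ne0)>0$, part (i) shows that $f(c_k)$ has a finite limit. By (A.3), $f(x)/f(c_k)\to1$ uniformly for $c_k\le x\le c_{k+1}$. So $f$ has the same limit. ∎

### A.3. Proof for Section 4

We use Kolmogorov's criterion ([3], Section VII.8). It states that if $D_1,D_2,\ldots$ are independent, $0<b_k\uparrow\infty$ and $\sum_k\operatorname{Var}(D_k)/b_k^2<\infty$, then $b_k^{-1}\sum_{j\le k}(D_j-ED_j)\to0$ a.s.

**Proof of Theorem 4.1.** Given the observations up to time $T_j$, the waiting time $D_j=T_{j+1}-T_j$ and the score $Y_{j+1}$ are independent, with laws that depend only on $\overline Y_j$. Hence, given the whole sequence $(Y_i)$, the $D_j$ are independent geometric variables with means $m_j=1/\overline F(\overline Y_j)\ge1$ and variances at most $m_j^2$.

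Write $\ell_j=f(c_j)$. By (2.2), (3.2) and (A.4), a.s.
$$m_j=\kappa f(\overline Y_j)\,e^{G(\overline Y_j)}\sim\kappa e^Wj\ell_j .$$
By (A.3), $\ell_{j+1}/\ell_j=1+o(1/j)$, so $(j+1)^2\ell_{j+1}-j^2\ell_j\sim2j\ell_j$. Since $\sum_j m_j$ diverges, these equivalences may be summed:
$$b_k:=\sum_{j=1}^km_j\sim\frac\kappa2\,e^W(k+1)^2\ell_{k+1}.$$
Thus $m_k/b_k\sim2/k$, which is square summable. Kolmogorov's criterion, applied conditionally on $(Y_i)$, gives $T_{k+1}/b_k\to1$ a.s., which is the first assertion. The second follows because $f(c_k)\sim(\log k)^{1/\alpha-1}/\alpha$ for $F\in\mathcal G_\alpha$. ∎
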